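# Vortex lattices and the Meissner effect for the Bogoliubov–de Gennes equations at all temperatures below $T_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Bogoliubov–de Gennes (BdG) equations coupled to Ampère's law. When the coefficient $\kappa$ of the field energy is large (the type II regime), we construct vortex lattices at every temperature $0\le T<T_c$. For interactions of positive type we bound the BCS free energy above and below by Ginzburg–Landau functionals at every such temperature, with no scaling limit. It follows that a vortex has energy of order $\log\kappa$, and that an applied field is completely expelled below a critical strength of order $\kappa^{-1}\log\kappa$.

## 1. Introduction

### Previous results

Chenn and Sigal [CS1, CS2] minimize the BCS free energy with a self-generated magnetic field on a torus, at fixed particle number and with flux in $2\pi\mathbb Z$. In [CS1] the pair potential $v$ is small, and Ampère's law is derived using a reflection symmetry. The journal version [CS2] allows bounded $v$. It obtains nonzero pairing for small temperature $T$ and small mean field $b$, under the long-range hypothesis $v\lesssim-(1+|x|)^{-s}$, $s<2$. The underlying instability of the normal state is shown for $T\lesssim b^\sigma$, $\sigma>s/2$. These theorems do not describe the energy or the shape of the vortices.

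Frank, Hainzl, Seiringer and Solovej [FHSS] derived Ginzburg–Landau (GL) theory in the limit $T\to T_c$, for weak *prescribed* fields. This was extended to nonzero flux in [FHL, DHM1, DHM2]. Deuchert, Hainzl and Maier [DHM2] also prove, in three dimensions, that pairing persists in a weak prescribed field for $T$ bounded away from $0$. Critical points near $T_c$, without fields, are treated in [FHO].

Without magnetic field, homogeneity of minimizers is proved in [HS, DGHL], and Deuchert [D] proved a lower bound in terms of GL-type expressions. A Meissner effect for a different, BCS-like model is in [BP].

### What is new

Throughout, the magnetic field is self-generated and only square integrable.

1. Vortex lattices exist for **every $0\le T<T_c$**, for interactions of any size and short or long range. The flux is any element of $\pi\mathbb Z$, so one vortex per cell is allowed. No symmetry is imposed (Theorem 1). For interactions of positive type the threshold $T_c$ is sharp (Proposition 4).
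2. For interactions of positive type, the BCS functional is **comparable to a GL functional at every $T<T_c$** (Theorem 2).
3. This yields the **Meissner effect**, the order of the vortex energy and of the lower critical field, and concentration of the magnetic flux (Theorem 3).

Items 1 and 3 require large $\kappa$. For arbitrary $\kappa>0$ we prove that solutions exist, and that they are paired at low density for every attractive interaction. As in the vortex lattice theorem of [CS1], direct and exchange terms are omitted. As in [FHSS, DHM2], states are periodic operators on the whole plane.

## 2. Setting and results

Let $\mathcal L\subset\mathbb R^2$ be a lattice with reduced basis $l_1,l_2$, cell $Q$, and shortest vector of length $\ell$. For $n\in\mathbb Z$ put
$$b=\pi n/|Q|,\qquad A_b(x)=\tfrac b2(-x_2,x_1).$$
A *potential* is a real vector field $A\in H^1_{\rm loc}$ with $A-A_b$ periodic. Write
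$$B=\operatorname{curl}A,\qquad \Pi_A=-i\nabla-A,\qquad H_A=\Pi_A^2,\qquad \Lambda=(1+H_A)^{1/2}.$$
Thus $\int_QB=\pi n$ and $\overline{H_A}=H_{-A}$.

Let $(t_zf)(x)=e^{iA_b(z)\cdot x}f(x-z)$. An operator on $L^2(\mathbb R^2)\oplus L^2(\mathbb R^2)$ is *periodic* if it commutes with $\operatorname{diag}(t_{l_j},\overline{t_{l_j}})$ for $j=1,2$. These two unitaries commute up to the sign $(-1)^n$. Hence $\tau(X)=\operatorname{Tr}1_QX1_Q$ is a faithful normal semifinite trace on periodic operators. We use it also for their blocks.

We write $\|X\|_2^2=\tau(X^*X)$ for operators and $\|f\|_2=\|f\|_{L^2(Q)}$ for functions. Unmarked norms are operator norms or $L^2(\mathbb R^2)$ norms. The disc of radius $r$ about $y$ is $\mathbb D_r(y)$.

A *state* is a periodic operator
$$\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^*&1-\bar\gamma\end{pmatrix},\qquad 0\le\Gamma\le1,\quad \alpha^*=\bar\alpha,\quad \tau(\Lambda\gamma\Lambda)<\infty .$$
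Let $s(x)=-x\log x-(1-x)\log(1-x)$ and $S(\Gamma)=\frac12\tau\, s(\Gamma)$. The free energy per cell is
$$F(\Gamma,A)=\tau\big((H_A-\mu)\gamma\big)-TS(\Gamma)-\int_Q\!dy\int_{\mathbb R^2}\!dx\,V(x-y)|\alpha(x,y)|^2+\kappa\|B\|_2^2 .$$
Its infimum for given $\mathcal L,n$ is $F_{\min}$. With $\Delta(x,y)=-2V(x-y)\alpha(x,y)$, the BdG equations are
$$\Gamma=\frac1{1+e^{\mathbb H/T}},\qquad \mathbb H=\begin{pmatrix}H_A-\mu&\Delta\\ \Delta^*&\mu-H_{-A}\end{pmatrix},\qquad \kappa\operatorname{curl}^*B=\operatorname{Re}(\Pi_A\gamma)(x,x).\tag{1}$$
At $T=0$ the first equation means $1_{\mathbb H<0}\le\Gamma\le1_{\mathbb H\le0}$. The equations of [CS1] have $v=-2V$ and $\kappa=\frac12$. A *vortex lattice* is a solution with $n\neq0$ and $\alpha\ne0$.

We always assume that $V$ is real and even, and that $V=V_1+V_2$ with $|V_1|\le C(1+|x|)^{-2}$ and $\hat V_2\in L^1$. Our normalization is $V(x)=\int\hat V(p)e^{ipx}dp$. The finer results use:

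**(S)** $V\neq0$ is a radial Schwartz function and $\hat V\ge0$.

For $A=0$, let $f_S(T)$ be the infimum of $F/|Q|$ over translation-invariant states, and $f_N(T)$ the infimum over those with $\alpha=0$. Put
$$K_T^0=\frac{p^2-\mu}{\tanh((p^2-\mu)/2T)},\qquad T_c=\inf\{T>0:\ K^0_T-V\ge0\text{ on even functions}\}.$$
The operator $K_T^0-V$ is the second variation at the normal state, so $f_S(T)<f_N(T)$ for $0\le T<T_c$ ([HHSS, Theorem 1]; see [DGHL, §2] for two dimensions). For example, a Gaussian $V>0$ satisfies (S) and has $T_c>0$ if $\mu>0$.

**Theorem 1 (existence).**

(a) For all $T\ge0$, $\mu\in\mathbb R$, $\kappa>0$, $\mathcal L$ and $n$, the functional $F$ has a minimizer, and every minimizer solves (1). The same holds under a constraint $\tau\gamma=\nu>0$, with $\mu$ in (1) replaced by a Lagrange multiplier.

(b) Let $0\le T<T_c$. There are $\kappa_0,b_0,\ell_0,c>0$, depending only on $V,\mu,T$, such that for $\kappa\ge\kappa_0$, $|b|\le b_0$ and $\ell\ge\ell_0$, every minimizer satisfies $\|\alpha\|_2^2\ge c|Q|$.

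(c) Let $V\ge0$, $V\neq0$. There are $b_0,\ell_0,\rho_0,c>0$, depending only on $V$, such that for **every** $\kappa>0$, all constrained minimizers have $\alpha\ne0$ whenever
$$|b|\le b_0,\qquad \ell\ge\ell_0,\qquad e^{-c/T}\le\nu/|Q|\le\rho_0 .$$

For fixed $\nu$, $n\ne0$ and lattice shape, part (c) allows $T\lesssim1/|\log|b||$ in place of $T\lesssim |b|^\sigma$, with no long-range hypothesis.

A *pair field* is a function $\Psi\in H^1_{\rm loc}$ with $\Psi(x)=e^{2iA_b(l_j)\cdot x}\Psi(x-l_j)$ for $j=1,2$. It is a section of a line bundle of degree $n$. Put $D=\nabla-2iA$ and
$$\mathcal G(\Psi,A)=\int_Q|D\Psi|^2+(1-|\Psi|^2)^2 .$$
From now on, positive constants $c,C,\kappa_0$ depend only on $V,\mu,T$, and never on $\kappa,\mathcal L,n$.

**Theorem 2 (comparison with GL).** Assume (S) and $0\le T<T_c$.

(a) For every $(\Gamma,A)$, the order parameter $\Psi$ defined from $\alpha$ in (15) is a continuous pair field with $|\Psi|\le C$, and
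$$F(\Gamma,A)-f_S|Q|\ \ge\ c\,\mathcal G(\Psi,A)+(\kappa-C)\|B\|_2^2 .$$

(b) For every smooth potential with $|B|\le1$ and every locally Lipschitz pair field with $|\Psi|\le1$, there is a state $\Gamma$ with
$$F(\Gamma,A)-f_S|Q|\ \le\ C\,\mathcal G(\Psi,A)+(\kappa+C)\|B\|_2^2 .$$

**Theorem 3 (vortices and the Meissner effect).** Assume (S), $0\le T<T_c$ and $\kappa\ge\kappa_0$.

(a) For all $\mathcal L$ and $n$, $\ F_{\min}-f_S|Q|\ge c|n|\log\kappa$.

(b) If $\ell\ge\sqrt\kappa$ and $0<|b|\le1/\kappa$, then $F_{\min}-f_S|Q|\le C|n|\log\kappa$. Every minimizer is a vortex lattice whose order parameter has zeros, and
$$\mathcal G(\Psi,A)\le C|n|\log\kappa,\qquad \|B\|_2^2\ge\kappa^{-C}|n| .$$

(c) In an applied field $h_{\rm ex}$, minimize the Gibbs free energy density $|Q|^{-1}(F-2\kappa h_{\rm ex}\int_QB)$ over all $\mathcal L,n,\Gamma,A$. There is a threshold $H_{c1}$ with
$$c\,\kappa^{-1}\log\kappa\le H_{c1}\le C\,\kappa^{-1}\log\kappa$$
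and the following property. For $|h_{\rm ex}|<H_{c1}$ the minimum is attained, and every minimizer has $B\equiv0$ and is gauge equivalent to the homogeneous BCS state. For $|h_{\rm ex}|>H_{c1}$, a configuration with $n\ne0$ has lower Gibbs energy than that state.

In (b), $|\Psi|\ge\frac12$ outside a set of area $C|n|\log\kappa$, however large the cell is. A uniform field would have $\|B\|_2^2=\pi|nb|$, so the flux stays concentrated as $b\to0$.

**Proposition 4 (sharpness).** Assume (S) and $T>T_c$. If $\kappa\ge\kappa_0$, $\ell\ge1$ and $|nb|\le c$, then every minimizer has $\alpha=0$.

## 3. Preliminaries

### Standard facts

The diamagnetic inequality [Sim] gives $|e^{-tH_A}(x,y)|\le e^{-tH_0}(x,y)$. So the kernel of $\Lambda^{-2}$ is dominated by that of $(1+H_0)^{-1}$, which lies in $L^p$ for $1\le p<\infty$. With the Sobolev and Young inequalities we get, uniformly in $A$,
$$\|f\Lambda^{-1}\|\le C\sup_z\|f\|_{L^4(\mathbb D_1(z))},\qquad \|f\Lambda^{-2}\|_{\rm HS}\le C\|f\|,\qquad \|\Lambda^{-2}\delta_y\|_{L^2\cap L^4}\le C.$$
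Functions in the domain of $H_A$ are continuous, so $\delta_y$ makes sense for every $y$. For periodic multiplication operators $f$ we get likewise
$$\|f\Lambda^{-2}\|_2+\|\Lambda^{-1}f\Lambda^{-1}\|_2\le C\|f\|_2 .\tag{2}$$

For concave $\phi\ge0$ with $\phi(0)=0$, the map $X\mapsto\tau\phi(X)$ is concave [FK]. It therefore does not decrease when off-diagonal blocks are deleted (*pinching*). In particular $S(\Gamma)\le\tau s(\gamma)$.

For self-adjoint periodic $X,X'$, the numbers $\tau(1_I(X)1_{I'}(X'))$ define a positive measure on $\mathbb R^2$. Integrating a scalar inequality against it gives a trace inequality (*Klein's inequality*). Apply this to
$$G_T(\lambda)=\min_{0\le x\le1}\big[(\lambda-\mu)x-Ts(x)\big]=-T\log(1+e^{(\mu-\lambda)/T}).$$
We obtain
$$\tau((H_A-\mu)\gamma)-TS(\Gamma)\ \ge\ \tau G_T(H_A)\ \ge\ -\frac{t^2e^{\mu/t}}{4\pi}|Q|\qquad(t\ge T,\ t>0).\tag{3}$$
The first inequality is an equality for the Fermi–Dirac state with $\alpha=0$.

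Let $S^{-m}$ consist of the smooth functions on $[0,\infty)$ with $|G^{(k)}|\le C_k(1+\lambda)^{-m-k}$, and let $\mathcal S=\bigcap_mS^{-m}$. Write $\langle z\rangle=1+|z|$ and $\zeta=\langle z\rangle/|\operatorname{Im}z|$. For $G\in S^{-m}$, $m>0$, the Helffer–Sjöstrand formula [Da] states that
$$G(H)=\int_{\mathbb C}G^\sharp(z)(H-z)^{-1}d^2z,\qquad |G^\sharp(z)|\le [G]\,\langle z\rangle^{-m-1}\zeta^{-3},\tag{4}$$
where $[G]$ is a continuous seminorm on $S^{-m}$.

### A locality lemma

Let $\theta(x,y)$ be the integral of $A$ along the segment from $y$ to $x$. It is continuous, by the trace theorem. Let $U_y$ be multiplication by $e^{i\theta(\cdot,y)}$. Such phases are used for prescribed fields in [FHL, DHM2]. Differentiation gives
$$\nabla_y\theta(x,y)=-A(y)+\omega(x,y),\qquad |\omega(y+x,y)|\le|x|\int_0^1|B(y+tx)|\,dt.\tag{5}$$
Put
$$\beta_0(y)^2=\int_{\mathbb R^2} \frac{B(x)^2\,dx}{(1+|x-y|)^{3}},\qquad \beta=\min(1,\beta_0).$$
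Then $\|\beta\|_2\le C\|B\|_2$, and $\beta(y)\le C\beta(y')$ for $|y-y'|\le1$.

Call a Banach-space-valued quantity $X(A)$ *regular at $y$* if
$$\|X(A)\|\le C,\qquad \|X(A)-X(0)\|\le C\beta(y),\qquad \|X(A)+X(-A)-2X(0)\|\le C\beta(y)^2 .$$
Products of regular quantities are regular. A regular quantity that is even in $A$ equals $X(0)+O(\beta(y)^2)$.

**Lemma 5.** The following are regular at $y$, with constants depending only on $G$ and $w$:

(i) the operator $U_y^*G(H_A)U_y\,w(\cdot-y)$, for $G\in S^{-m}$, $m>0$, and $w$ bounded and rapidly decreasing;

(ii) the vector $U_y^*G(H_A)\delta_y\in L^2$, for $G\in S^{-m}$, $m>1$.

Consequently, for real $G\in\mathcal S$,
$$|\tau G(H_A)-\tau G(H_0)|\le C_G\|B\|_2^2.\tag{6}$$

*Proof.* Both quantities are bounded and gauge invariant. It suffices to prove the estimates with $\beta_0$ in place of $\beta$.

*Step 1.* Let $A'\in L^4(\mathbb R^2)$ be divergence free. In this step $H,\Pi,\Lambda$ refer to $tA'$, and $R=(H-z)^{-1}$. Then $\dot H=-2\Pi\cdot A'$, $\ddot H=2|A'|^2$, and
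$$\dot R=-R\dot HR,\qquad \ddot R=2R\dot HR\dot HR-R\ddot HR .$$
We have $\|A'\Lambda^{-1}\|\le C\|A'\|_{L^4}$, and $\|\Lambda^jR\|\le C\zeta\langle z\rangle^{j/2-1}$ for $j=0,1,2$. Also
$$R\delta_y=\Lambda^{-2}\delta_y+(1+z)R\Lambda^{-2}\delta_y$$
has $L^2$ norm at most $C\zeta$ and $L^4$ norm at most $C\zeta\langle z\rangle^{1/2}$. Thus $\|A'R\delta_y\|\le C\|A'\|_{L^4}\zeta\langle z\rangle^{1/2}$. It follows that for $k=0,1,2$,
$$\|\partial_t^kR\|\le C\|A'\|_{L^4}^k\zeta^{3}\langle z\rangle^{-1},\qquad \|\partial_t^kR\delta_y\|\le C\|A'\|_{L^4}^k\zeta^{3}.$$
By (4), the norms of $\partial_t^kG(H)$ for $m>0$, and of $\partial_t^kG(H)\delta_y$ for $m>1$, are at most $C[G]\|A'\|_{L^4}^k$.

*Step 2.* For $r\ge1$ let $B_r=B1_{\mathbb D_r(y)}$ and $A'=\frac{x^\perp}{2\pi|x|^2}*B_r$. The Hardy–Littlewood–Sobolev inequality gives $\|A'\|_{L^4}\le C\|B_r\|_{L^{4/3}}$. A segment subtends an angle of at most $\pi$, so the phase associated with $A'$ obeys $|\theta'|\le\frac12\|B_r\|_{L^1}$. Both bounds are at most $Cr^3\beta_0(y)$. For either quantity $X$ in the lemma, therefore,
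$$\|\partial_t^kX(tA')\|\le C[G]\,(r^3\beta_0(y))^k,\qquad k=0,1,2,$$
with an extra factor $\|w\|_\infty$ in case (i).

*Step 3.* We use finite propagation speed, as in [CGT]. The Gaussian heat kernel bound implies that $\cos(t\sqrt{H_A})$ enlarges supports by at most $|t|$ [Sik]. By uniqueness for the wave equation, the solution depends only on $A$ near the enlarged support.

The Fourier transform of the even function $p\mapsto G(p^2)$ on $\mathbb R$ is integrable, and is a Schwartz function away from $0$. A dyadic partition gives $G=\sum_{j\ge0}G_j$, where the transform of $G_j(p^2)$ is supported in $[-2^j,2^j]$ and $[G_j]\le C_N2^{-jN}$ for all $N$. Similarly write $w=\sum_{i\ge0} w_i$, with $w_i$ supported in $\mathbb D_{2^i}(0)$ and $\|w_i\|_\infty\le C_N2^{-iN}$.

The $(i,j)$ term depends only on $A$ in $\mathbb D_r(y)$, where $r=2^i+2^j+1$; in case (ii) take $i=0$. On this disc $A-A'$ is a gradient, so we may replace $A$ by $A'$. Apply Step 2 and Taylor's formula, and sum over $i,j$. This proves (i) and (ii).

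Finally, factor $G=(1+\lambda)^{-2}\cdot(1+\lambda)^2G$. By (ii), $G(H_A)(y,y)$ is regular. It is real, hence even in $A$ by complex conjugation. Integrating over $y\in Q$ gives (6). ∎

## 4. Proof of Theorem 1

### Part (a): existence

Since $\alpha\alpha^*\le\gamma$, the interaction is bounded by $\|V\|_\infty\tau\gamma$. Using (3) with modified $\mu$ and $T$ gives
$$F\ge\tfrac12\tau(\Lambda\gamma\Lambda)+\kappa\|B\|_2^2-C|Q|.$$
Take a minimizing sequence $(\Gamma_k,A_k)$. After periodic gauge transformations, including $e^{ip\cdot x}$ with $p$ in the dual lattice, $A_k-A_b$ is divergence free with bounded mean. A subsequence of $A_k$ then converges to some $A$, weakly in $H^1(Q)$ and strongly in $L^4(Q)$. Since $\pm(H_{A_k}-H_A)\le o(1)(1+H_{A_k})$, the sequence $(\Gamma_k,A)$ is also minimizing.

Let $N=\operatorname{diag}(0,1)$. Since $(\Gamma_k-N)^2\le\operatorname{diag}(\gamma_k,\bar\gamma_k)$, we may assume that $\Gamma_k-N$ converges weakly in $L^2(\tau)$. The symmetric kernels $\alpha_k$ are bounded in $H^1_{\rm loc}(\mathbb R^4)$, and $V\to0$ at infinity. So the interaction converges, by Rellich's theorem, and the same holds for convex combinations of tails of the sequence. All other terms are convex. By Mazur's lemma we may therefore assume $\|\Gamma_k-\Gamma\|_2\to0$.

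The kinetic energy is lower semicontinuous. Also $\tau\gamma_k\to\tau\gamma$, because $\tau(1_{H_A>M}\gamma_k)=O(1/M)$ uniformly in $k$.

For the entropy put $X_k=\Gamma_k(1-\Gamma_k)$. Pinching, and Klein's inequality for $x^{3/4}\le(1+\lambda)x+(1+\lambda)^{-3}$, show that $\tau X_k^{3/4}$ is bounded. For each $\varepsilon>0$ there is a polynomial $P$ with
$$|s(x)-x^2(1-x)^2P(x)|\le\varepsilon\,(x(1-x))^{3/4}\quad\text{on }[0,1].$$
Since $\tau(X_k^2P(\Gamma_k))$ converges to the corresponding expression for $\Gamma$, we get $S(\Gamma_k)\to S(\Gamma)$. Thus $(\Gamma,A)$ is a minimizer, with or without the constraint.

### Part (a): the equations

Varying $A$ by arbitrary smooth periodic fields, constants included, gives Ampère's law in the sense of distributions.

The operator $\Delta$ is bounded. For $V_2$ it is an integral of the operators $e^{ipx}\alpha e^{-ipx}$. For $V_1$ the norms $\|1_{Q+l}\Delta1_Q\|$ are summable over $l\in\mathcal L$, by Cauchy–Schwarz.

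Compare $\Gamma$ with $(1-\varepsilon)\Gamma+\varepsilon\Gamma'$ and use concavity of $S$. This shows that $\Gamma$ minimizes, among states,
$$L(\Gamma')=\tau((H_A-\mu)\Gamma'_{11})+\tau((H_{-A}-\mu)(1-\Gamma'_{22}))+2\operatorname{Re}\tau(\Delta^*\Gamma'_{12})-T\tau s(\Gamma').$$
In the constrained case, the infimum of $L$ is a finite convex function of $\nu>0$. A supporting line at $\nu$ lets us drop the constraint after changing $\mu$.

The functional $L$ is convex and invariant under $\Gamma'\mapsto1-J^*\overline{\Gamma'}J$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. States are the fixed points of this involution. So $\Gamma$ minimizes $L$ among all periodic $0\le\Gamma'\le1$ of finite kinetic energy.

Let $P=1_{|\mathbb H|\le M}$. With $\Lambda$ acting as $\operatorname{diag}(\Lambda,\bar\Lambda)$, the operator $\Lambda^2P$ is bounded, so $\tau P<\infty$ by (2). Let $\Gamma_G=(1+e^{\mathbb H/T})^{-1}$, or $\Gamma_G=1_{\mathbb H<0}$ if $T=0$. Test with $\Gamma'=P^\perp\Gamma P^\perp+P\Gamma_G$. By pinching,
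$$\tau\big(\mathbb HP\Gamma P-Ts(P\Gamma P)\big)\le\tau\big(\mathbb HP\Gamma_G-Ts(P\Gamma_G)\big).$$
For $T>0$ the minimum defining $G_T$ is attained at a unique point, so Klein's inequality forces $P\Gamma P=P\Gamma_G$. For $T=0$ it forces $P\Gamma P$ to be $1$ on the negative and $0$ on the positive spectral subspace of $\mathbb HP$. Let $M\to\infty$. ∎

### Part (b)

Fix $\delta>0$ and a translation-invariant state $\Gamma^0$ with free energy density below $f_S+\delta$. Let $0\le\chi\le1$ be smooth, compactly supported in a square of side $L$ centred at $0$, equal to $1$ at distance at least $1$ from its boundary, and with $|\nabla\chi|\le C$. Put $\Gamma^L=\chi\Gamma^0\chi+(1-\chi^2)N$.

Operator concavity gives $s(\Gamma^L)\ge\chi s(\Gamma^0)\chi$. The kinetic energy and particle number of $\Gamma^L$ equal $L^2$ times their densities, up to $O(L)$. The same holds for the interaction up to $o(L^2)$. So for large $L$ the total free energy of $\Gamma^L$ is at most $L^2(f_S+2\delta)$. Turning on $A_b$ changes the kinetic energy by $O_L(|b|)$.

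Use the translations $t_z$ to place a copy of $\Gamma^L$ in each square of a grid of mesh $L$ that lies in $Q$, and extend periodically. The supports are disjoint, so the energies add. The squares cover a fraction $1-O(L/\ell)$ of $Q$. Hence, for small $|b|$ and large $\ell$,
$$F_{\min}\le(f_S+3\delta+\kappa b^2)|Q|.$$

Choose $T'>T$ with $f_N(T')>f_S(T)$. We have $G_T\ge G_{T'}\in\mathcal S$ and $\|B\|_2^2\ge b^2|Q|$. For $\kappa\ge C$, (3) and (6) therefore give
$$F(\Gamma,A)\ge\big(f_N(T')+(\kappa-C)b^2\big)|Q|-\|V\|_\infty\|\alpha\|_2^2.$$
Comparing the two bounds proves (b) when $\delta$ and $b_0$ are small. ∎

### Part (c)

Under the constraint we may set $\mu=0$. In two dimensions $p^2-V$ has negative spectrum for $V\ge0$, $V\neq0$. So its form is negative on a real even $\phi$ with $\hat\phi\in C_c^\infty$. For small $\varepsilon$, the symbols
$$\alpha^0=\varepsilon\hat\phi,\qquad\gamma^0=\tfrac12\big(1-\sqrt{1-4(\alpha^0)^2}\big)$$
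define a state with negative energy density at $T=0$.

For $0<t\le1$, the symbols $(t\gamma^0,\sqrt t\,\alpha^0)$ also define a state. Its energy and particle number are linear in $t$, also after localization and in the field $A_b$. Tiling as above, choosing $t$, and using $S\ge0$, we obtain for each $\nu\le\rho_0|Q|$ a state with $\tau\gamma=\nu$ and
$$F\le-2c\nu+\kappa b^2|Q|.$$
On the other hand, (3) with $\mu=-c$ shows that every configuration with $\alpha=0$ and $\tau\gamma=\nu$ has
$$F\ge-c\nu-\frac{T^2e^{-c/T}}{4\pi}|Q|+\kappa b^2|Q|.$$
Decrease $\rho_0$ so that $e^{-c/T}\le\rho_0$ implies $T^2<4\pi c$. The lower bound is then strictly larger than the upper bound. ∎

## 5. A gauge-invariant decomposition

In Sections 5–7 we assume (S) and $0\le T<T_c$. For a function $d\ge0$ of $\lambda=p^2$, write
$$h=\lambda-\mu,\qquad E=\sqrt{h^2+d^2},\qquad K=K_d=E/\tanh(E/2T),$$
with $K=E$ at $T=0$. The next lemma is essentially known [HS].

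**Lemma 6.** There is a strictly positive $d\in\mathcal S$ such that $K(p^2)-V\ge0$ on $L^2(\mathbb R^2)$, with kernel spanned by
$$\alpha_*(x)=(2\pi)^{-2}\int a(p^2)e^{ipx}dp,\qquad a=d/2K .$$

*Proof.* The map $\Phi(d)=\hat V*(d/K_d)$ on radial functions is order preserving and bounded by $\|\hat V\|_{L^1}$.

For a small constant $\eta>0$, the operator $K_\eta-V$ has negative spectrum. The compact operator $K_\eta^{-1/2}VK_\eta^{-1/2}$ preserves positivity in momentum space and commutes with rotations. Its top eigenvalue $\lambda_1>1$ thus yields a bounded radial $\phi\ge0$, $\phi\ne0$, with $\hat V*(\phi/K_\eta)=\lambda_1\phi$.

If $\varepsilon\phi\le\eta$, then $\Phi(\varepsilon\phi)\ge\varepsilon\phi$. The iterates increase to a bounded radial fixed point $d\ne0$. Since $K\ge|h|$, iterating the equation $d=\Phi(d)$ shows that $d$ is Schwartz. Since $\hat V>0$ on an annulus, it also shows that $d>0$ everywhere.

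From $Ka=\hat V*a$ we obtain, in momentum space,
$$\langle fa,(K-V)fa\rangle=\tfrac12\iint\hat V(p-p')\,a(p^2)\,a(p'^2)\,|f(p)-f(p')|^2\,dp\,dp' .$$
This vanishes only for constant $f$. ∎

The function $\alpha_*$ is real, radial and Schwartz, and $\alpha_*(0)>0$. Also $K-h\in\mathcal S$ and $K\asymp1+\lambda$. Define the following functions in $\mathcal S$:
$$n_E=\tfrac12(1-E/K),\qquad u=n_E(1-n_E),\qquad g=\tfrac12(1-h/K),$$
$$G_*=Ku-Ts(n_E)-Kg^2.$$
They satisfy $g(1-g)=u+a^2$. Unless indicated otherwise, these functions are now evaluated at $H_A$.

For a state put $Z=\gamma-\gamma^2-\alpha\alpha^*$, the upper left block of $\Gamma(1-\Gamma)$. With $\alpha_y=\alpha(\cdot,y)$, put
$$q_y=\langle\alpha_y,(K-V(\cdot-y))\alpha_y\rangle.$$
Substituting $h=K(1-2g)$ and $\gamma=Z+\gamma^2+\alpha\alpha^*$ gives the exact identity
$$F=\tau(KZ)-TS(\Gamma)-\tau(Kg^2)+\|K^{1/2}(\gamma-g)\|_2^2+\int_Qq_y\,dy+\kappa\|B\|_2^2.\tag{7}$$
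No reference phase for $\alpha$ appears in (7). This is what makes it usable in the presence of vortices.

Write $s(x)=\sigma(x(1-x))$, where
$$\sigma(z)=\log2-\sum_{k\ge1}\frac{(1-4z)^k}{2k(2k-1)},\qquad 0\le z\le\tfrac14 .$$
Then $\sigma''\le-8/3$, and $T\sigma'(u)=K$ for $T>0$. Hence
$$Kz-T\sigma(z)\ge Ku-T\sigma(u)+c(z-u)^2.$$
This also holds at $T=0$, where $u=0$ and $K\ge c$. By pinching, $S(\Gamma)\le\tau\sigma(Z)$. Klein's inequality and (7) now give
$$F\ge\tau G_*(H_A)+c\|Z-u\|_2^2+c\|\gamma-g\|_2^2+\int_Qq_y\,dy+\kappa\|B\|_2^2.\tag{8}$$

For $A=0$ we have $q_y\ge0$, and $F=\tau G_*(H_0)$ for the *homogeneous BCS state* $(\gamma,\alpha)=(g,a)$. So $\tau G_*(H_0)=f_S|Q|$, and (6) gives
$$\big|\tau G_*(H_A)-f_S|Q|\big|\le C\|B\|_2^2.\tag{9}$$

Finally, put
$$v_y=U_y^*K^{1/2}\alpha_y,\qquad M_y(A)=U_y^*K^{-1/2}V(\cdot-y)K^{-1/2}U_y,$$
so that $q_y=\langle v_y,(1-M_y(A))v_y\rangle$. By Lemma 5(i) with $w=|V|^{1/2}$, the operator $M_y$ is regular at $y$.

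By Lemma 6, the compact operator $M_y(0)$ has simple top eigenvalue $1$, with a gap $\delta>0$ below it. The eigenvector $e_y=K(H_0)^{1/2}\alpha_*(\cdot-y)$ is real, so $\langle e_y,M_y(A)e_y\rangle$ is even in $A$. Therefore
$$\|M_y(A)-M_y(0)\|\le C\beta(y),\qquad|\langle e_y,(1-M_y(A))e_y\rangle|\le C\beta(y)^2.\tag{10}$$

## 6. Proof of Theorem 2(a)

### Step 1: coercivity

Write $v_y=\psi(y)e_y+\xi_y$ with $\xi_y\perp e_y$. By (10) and Cauchy–Schwarz,
$$q_y\ge\tfrac\delta2\|\xi_y\|^2-C\beta(y)^2\|v_y\|^2.\tag{11}$$

To control the last term we use $\|\alpha\|\le1$. Fix $z$, let $w(x)=(1+|x-z|)^{-2}$, and let $P=1_{H_A\le M}$ with $M$ a large constant. For $y\in\mathbb D_1(z)$,
$$\langle\alpha_y,V(\cdot-y)\alpha_y\rangle\le2\|V\|_\infty\|P^\perp\alpha_y\|^2+C\|wP\alpha_y\|^2\le\tfrac12\|v_y\|^2+C\|wP\alpha_y\|^2 .$$
Moreover $\int_{\mathbb R^2}\|wP\alpha_y\|^2dy=\|wP\alpha\|_{\rm HS}^2\le C$.

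Let $I_v,I_q,I_\xi$ be the integrals of $\|v_y\|^2$, $q_y$, $\|\xi_y\|^2$ over $\mathbb D_1(z)$. We have shown that $I_v\le C+2I_q$. Combining this with (11),
$$\tfrac\delta2I_\xi+\beta(z)^2I_v\le I_q+C\beta(z)^2(C+2I_q)\le(1+2C\beta(z)^2)\big(I_q+C'\beta(z)^2\big).$$
In particular the last factor is nonnegative. Use $\beta\le1$ and integrate over $z\in Q$:
$$\int_Qq_y\,dy\ge c\int_Q\big(\|\xi_y\|^2+\beta(y)^2\|v_y\|^2\big)dy-C\|B\|_2^2.\tag{12}$$

Define
$$\mathcal E=\|Z-u\|_2^2+\|\gamma-g\|_2^2+\int_Q\big(\|\xi_y\|^2+\beta(y)^2\|v_y\|^2\big)dy+\|B\|_2^2 .$$
By (8), (9) and (12),
$$F-f_S|Q|\ge c\,\mathcal E+(\kappa-C)\|B\|_2^2.\tag{13}$$
It remains to define $\Psi$ and prove $\mathcal G(\Psi,A)\le C\mathcal E$.

### Step 2: the order parameter

Lemma 5(ii) gives, in $L^2$,
$$U_ye_y=K^{1/2}a\,\delta_y+O(\beta(y)),\qquad a\,\delta_y=U_y\alpha_*(\cdot-y)+O(\beta(y)).$$
Since $\alpha_y=K^{-1/2}U_yv_y$, we conclude that
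$$\alpha(x,y)=\psi(y)e^{i\theta(x,y)}\alpha_*(x-y)+r(x,y),\qquad \|r\|_2^2+\|\beta\psi\|_2^2\le C\mathcal E.\tag{14}$$

Choose $0<\rho\le1$ with $\alpha_*\ge c$ on $\mathbb D_{2\rho}(0)$. Choose a radial $0\le\varphi\in C_c^\infty(\mathbb D_\rho(0))$ with $\iint\varphi(x)\varphi(y)\alpha_*(x-y)\,dx\,dy=1$. Set
$$\varphi_X=U_X\varphi(\cdot-X),\qquad\Psi(X)=\iint\overline{\varphi_X(x)\varphi_X(y)}\,\alpha(x,y)\,dx\,dy.\tag{15}$$
This function is continuous and bounded by $\|\varphi\|^2$. By gauge covariance it has the periodicity of a pair field.

Fix $X$, write $\mathbb D=\mathbb D_\rho(X)$, and put
$$\tilde\alpha(x,y)=e^{-i\theta(x,X)-i\theta(y,X)}\alpha(x,y),\qquad\tilde\psi(y)=e^{-2i\theta(y,X)}\psi(y).$$
The sum $\theta(x,y)+\theta(y,X)-\theta(x,X)$ is the flux through a triangle. For $x\in\mathbb D$ its modulus is at most $C(1+|y-X|)^2\beta_0(y)$. So (14) and the decay of $\alpha_*$ give
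$$\tilde\alpha(x,y)=\tilde\psi(y)\alpha_*(x-y)+r_X(x,y),\tag{16}$$
where $\eta(X):=\|r_X\|_{L^2(\mathbb D\times\mathbb R^2)}$ satisfies $\|\eta\|_2^2\le C\mathcal E$.

The kernel $\tilde\alpha$ is symmetric. Hence for $x,y\in\mathbb D$,
$$|\tilde\psi(x)-\tilde\psi(y)|\le C\big(|r_X(x,y)|+|r_X(y,x)|\big).$$
So $\tilde\psi$ differs from its mean over $\mathbb D$ by $O(\eta(X))$ in $L^2(\mathbb D)$. By (15) and (16), that mean is $\Psi(X)+O(\eta(X))$. Thus
$$\|\tilde\psi-\Psi(X)\|_{L^2(\mathbb D)}+\|\tilde\alpha-\Psi(X)\alpha_*(x-y)\|_{L^2(\mathbb D\times\mathbb D)}\le C\eta(X).\tag{17}$$

### Step 3: the gradient

By (5), which we may apply after approximating $A$ by smooth fields,
$$D\Psi(X)=-\iint\tilde\alpha(x,y)\,\big[\nabla_x+\nabla_y+i\omega(x,X)+i\omega(y,X)\big]\big(\varphi(x-X)\varphi(y-X)\big)\,dx\,dy .$$
The derivative terms vanish if $\tilde\alpha$ is replaced by a function of $x-y$. By (17), they contribute $O(\eta(X))$.

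Since $\|\alpha\|\le1$, the other terms are bounded by $C\|\omega(\cdot,X)\|_{L^2(\mathbb D)}$. By (5), this function of $X$ has $L^2(Q)$ norm at most $C\|B\|_2$. Hence
$$\|D\Psi\|_2^2\le C\mathcal E.\tag{18}$$

### Step 4: the modulus

Since $|\nabla|\Psi||\le|D\Psi|$, translating $|\Psi|$ by $x$ changes it by at most $C|x|\mathcal E^{1/2}$ in $L^2(Q)$. Integrating the square of (17) over $X$ then gives $\||\psi|-|\Psi|\|_2^2\le C\mathcal E$. Consequently
$$\big\||\psi(\cdot+x)|-|\Psi|\big\|_2^2\le C(1+|x|^2)\,\mathcal E.\tag{19}$$

Put $k=(\alpha_**\varphi)^2$ and $k_0=\int k=\|a(H_0)\varphi\|^2>0$. Let $m(X)=\|\alpha^*\varphi_X\|$. By (16),
$$m(X)=\Big(\int|\psi(X+x)|^2k(x)\,dx\Big)^{1/2}+O(\eta(X)).$$
Since $k$ decays rapidly, (19) yields $\|m-\sqrt{k_0}\,|\Psi|\|_2^2\le C\mathcal E$.

On the other hand, $a^2=g-g^2-u$, so
$$\|\alpha\alpha^*-a^2\|_2\le\|Z-u\|_2+3\|\gamma-g\|_2.$$
Every periodic operator $O$ satisfies
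$$\int_Q|\langle\varphi_X,O\varphi_X\rangle|^2dX\le C\int_Q\|1_{\mathbb D_\rho(X)}O\|_{\rm HS}^2\,dX\le C\|O\|_2^2.$$
By Lemma 5(i), $\langle\varphi_X,a^2\varphi_X\rangle=k_0+O(\beta(X))$. Since $m(X)^2=\langle\varphi_X,\alpha\alpha^*\varphi_X\rangle$, we get
$$k_0\|m-\sqrt{k_0}\|_2^2\le\|m^2-k_0\|_2^2\le C\mathcal E.$$

The two estimates on $m$ give $\|1-|\Psi|\|_2^2\le C\mathcal E$. With $|\Psi|\le C$ and (18), this proves $\mathcal G\le C\mathcal E$. ∎

## 7. Proof of Theorem 2(b)

Put $\varepsilon^2=\mathcal G(\Psi,A)$ and
$$\mathsf P=\begin{pmatrix}\Pi_A&0\\0&\Pi_{-A}\end{pmatrix},\qquad \mathsf H=\mathsf P^2,\qquad Y=\begin{pmatrix}0&\Psi\\-\bar\Psi&0\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
In block formulas, functions of $\lambda$, including $\Lambda$, are evaluated at $\mathsf H$. Write $X\approx X'$ if $\|\Lambda(X-X')\|_2\le C\varepsilon$.

### Step 1: an approximate calculus

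We claim that for $G\in\mathcal S$,
$$[G,Y]\approx0,\qquad GY^2\approx-G.\tag{20}$$
The second relation follows from $Y^2=-|\Psi|^2$ and (2).

For the first, let $\Pi_\pm=\Pi_{A,1}\pm i\Pi_{A,2}$, so that $\Pi_\mp\Pi_\pm=H_A\mp B$. Since $|B|\le1$,
$$\|\Lambda\Pi_\pm f\|^2\le\|\Pi_\mp\Pi_\pm f\|^2+2\|\Pi_\pm f\|^2\le C\|\Lambda^2f\|^2.$$
Thus $\|\Lambda\mathsf P\Lambda^{-2}\|\le C$.

The commutator $Y'=[\mathsf P,Y]$ is multiplication by a matrix whose nonzero entries have modulus $|D\Psi|$. We have $[\mathsf H,Y]=\mathsf P\cdot Y'+Y'\cdot\mathsf P$. With $R=(\mathsf H-z)^{-1}$,
$$-\Lambda[R,Y]=(\Lambda R\mathsf P)(Y'\Lambda^{-2})(\Lambda^2R)+(\Lambda^2R)(\Lambda^{-1}Y'\Lambda^{-1})(\Lambda\mathsf P\Lambda^{-2})(\Lambda^2R).$$
By (2), $\|\Lambda[R,Y]\|_2\le C\zeta^2\varepsilon$. Now (4) proves (20).

For $f=f_1+if_2$ with real $f_1\in\mathbb R+\mathcal S$ and real $f_2\in\mathcal S$, put $\operatorname{Op}(f)=f_1+f_2Y$. The relation $\approx$ is preserved by right multiplication with bounded operators. It is also preserved by left multiplication with $\operatorname{Op}(f)$, since $\Lambda\operatorname{Op}(f)\Lambda^{-1}$ is bounded. By (20),
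$$\operatorname{Op}(f)\operatorname{Op}(f')\approx\operatorname{Op}(ff').$$

### Step 2: the trial state

Since $d>0$, there is a real $\vartheta\in\mathcal S$ with $e^{2i\vartheta}=(h+id)/E$. Define
$$\Theta=\tfrac12(\vartheta Y+Y\vartheta),\qquad W=e^\Theta,\qquad\Gamma=W\Big(\frac12-\frac E{2K}\sigma_3\Big)W^*.$$
We have $\Theta^*=-\Theta$ and $J^*\Theta J=\bar\Theta$. So $0\le\Gamma\le1$, and $\Gamma$ has the block form of a state. Moreover,
$$\Gamma(1-\Gamma)=WuW^*,\qquad S(\Gamma)=\tau\, s(n_E(H_A)).$$

By Step 1, $\partial_t\big[\operatorname{Op}(e^{it\vartheta})e^{(1-t)\Theta}\big]\approx0$ uniformly for $t\in[0,1]$. Hence $W\approx\operatorname{Op}(e^{i\vartheta})$, and so $[W,G]\approx0$ for $G\in\mathcal S$. Since $\sigma_3W^*=W\sigma_3$,
$$\Gamma=\frac12-W\frac E{2K}W\sigma_3\approx\frac12-\operatorname{Op}\Big(\frac{h+id}{2K}\Big)\sigma_3 .$$
Reading off the first row,
$$\|K^{1/2}(\gamma-g)\|_2+\|K^{1/2}(\alpha-a\Psi)\|_2\le C\varepsilon.\tag{21}$$

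### Step 3: its energy

By (21) and Lemma 5(ii), $v_y=\Psi(y)e_y+\xi'_y$ with $\int_Q\|\xi'_y\|^2dy\le C(\varepsilon^2+\|B\|_2^2)$. By (10), $q_y\le C(\beta(y)^2+\|\xi_y'\|^2)$. Therefore
$$\int_Qq_y\,dy\le C(\varepsilon^2+\|B\|_2^2).$$

Next put $w=\sqrt u$ and $G=Kw$. Both lie in $\mathcal S$, since $w=1/(2\cosh(E/2T))$ for $T>0$ and $w=0$ for $T=0$. Then
$$2\tau(KZ)=\|K^{1/2}Ww\|_2^2=2\tau\big((Ku)(H_A)\big)+\|K^{1/2}[W,w]\|_2^2+2I,$$
where $I=\tau(W^*GWw)-\tau(Gw)$.

Conjugation by $\sigma_3$ shows that $I$ is unchanged when $W$ and $W^*$ are exchanged. Expanding the commutators then gives
$$2I=-\tau\big([W,G]^*[W,w]\big)=O(\varepsilon^2).$$
Thus $\tau(KZ)=\tau((Ku)(H_A))+O(\varepsilon^2)$.

Together with (21), this shows that $\gamma=Z+\gamma^2+\alpha\alpha^*$ has finite kinetic energy, so $\Gamma$ is a state. Insert these estimates into (7) and use (9). ∎

## 8. Vortex energy and the Meissner effect

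Logarithmic lower bounds for GL energies are classical [SS]. We need one that is uniform in $\mathcal L$ and $n$. The averaging over scales below follows the idea of the degree estimate in [BBN].

**Lemma 7.** If $\Psi$ is a pair field with $|\Psi|\le C_0$, then for all $R\ge1$,
$$|n|\log R\le C\big(\mathcal G(\Psi,A)+R^2\|B\|_2^2\big),$$
where $C$ depends only on $C_0$.

*Proof.* Let $\chi$ be smooth with $\chi(t)=1/t$ for $t\ge\frac14$. For a bounded pair field $\Phi$, put $t=|\Phi|^2$. The vector field $j=\chi(t)\operatorname{Im}(\bar\Phi D\Phi)$ is periodic, and
$$\operatorname{curl}j+2B=2(t\chi)'\operatorname{Im}\big(\overline{D_1\Phi}\,D_2\Phi\big)+2B(1-t\chi).$$
Integrating over $Q$ gives
$$|n|\le C\int_{Q\cap\{|\Phi|<1/2\}}\big(|D\Phi|^2+|B|\big).\tag{22}$$

Let $\phi_r$ be a standard radial mollifier at scale $r$, and put
$$\Phi_r(X)=\int\phi_r(x-X)e^{-2i\theta(x,X)}\Psi(x)\,dx.$$
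This is a pair field. By (5), $|D\Phi_r|\le C/r+\omega_r$ for a function $\omega_r$ with $\|\omega_r\|_2\le Cr\|B\|_2$.

Integrating $D\Psi$ along rays gives $|\Phi_r-\Psi|\le Cr\mathcal M$ almost everywhere, where $\mathcal M$ is the Hardy–Littlewood maximal function of $|D\Psi|$. We have $\|\mathcal M\|_2\le C\|D\Psi\|_2$ with a constant independent of $\mathcal L$. To see this, truncate the radii and apply the planar maximal theorem on large boxes.

Hence
$$\{|\Phi_r|<\tfrac12\}\subset\{|\Psi|<\tfrac34\}\cup\{\mathcal M>c/r\}.$$
Using $|B|\le r^{-2}+r^2B^2$ in (22), we obtain
$$|n|\le Cr^{-2}\big(\mathcal G+|Q\cap\{\mathcal M>c/r\}|\big)+Cr^2\|B\|_2^2 .$$
Integrate against $dr/r$ over $[1,R]$, and use
$$\int_0^\infty r^{-3}\,|Q\cap\{\mathcal M>c/r\}|\,dr=\frac{\|\mathcal M\|_2^2}{2c^2}.\qquad∎$$

### Proof of Theorem 3

**(a)** For $\kappa\ge2C$, Theorem 2(a) gives $F-f_S|Q|\ge c(\mathcal G+\kappa\|B\|_2^2)$. Apply Lemma 7 with $R=\sqrt\kappa$.

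**(b)** By complex conjugation we may assume $n>0$. Let $R=\sqrt\kappa$. Since $|Q|\ge\pi nR^2$, a maximal $R$-separated subset of $\mathbb R^2/\mathcal L$ has at least $n$ points. Choose $n$ of them. As $\ell\ge R$, the discs of radius $R/3$ about these points are disjoint and embedded.

Let $B$ be a smooth nonnegative radial bump of flux $\pi$ in each disc, and zero elsewhere, with $B\le CR^{-2}\le1$. Let $A$ be a smooth potential for $B$. In polar coordinates in each disc, let $j$ be the azimuthal field of size
$$\frac1r\Big(1-\frac1\pi\int_{\mathbb D_r}B\Big),$$
and put $j=0$ outside the discs.

The curl of $2A+j$ is $2\pi$ times the sum of the point masses at the centres. So $2A+j=\nabla\phi$ away from the centres, with $e^{i\phi}$ single valued. This function has the periodicity of a pair field up to two constant phases, which we remove by adding a constant vector to $A$.

Let $\Psi=\min(1,r)e^{i\phi}$, with $r$ the distance to the nearest centre. Then $\mathcal G\le Cn\log R$ and $\|B\|_2^2\le Cn/\kappa$. Theorem 2(b) gives the upper bound on $F_{\min}$.

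For a minimizer, Theorem 2(a) now gives $\mathcal G\le Cn\log\kappa$. For large $\kappa$ this is less than $\pi n\kappa\le|Q|$. So $\Psi\not\equiv0$, and hence $\alpha\ne0$. If $\Psi$ had no zero, (22) applied to a large multiple of $\Psi$ would give $n=0$.

Finally, Lemma 7 gives $n\log R'\le C_1(n\log\kappa+R'^2\|B\|_2^2)$ for all $R'\ge1$. Taking $R'=\kappa^{2C_1}$ yields $\|B\|_2^2\ge n\kappa^{-4C_1}$.

**(c)** Define
$$H_{c1}=\inf_{\mathcal L,\ n\ne0}\frac{F_{\min}-f_S|Q|}{2\pi\kappa|n|}.$$
Parts (a) and (b) give the stated bounds.

The Gibbs density is $(F-2\pi\kappa h_{\rm ex}n)/|Q|$, and it equals $f_S$ for the homogeneous state. Also $F_{\min}$ is even in $n$. So if $|h_{\rm ex}|>H_{c1}$, some configuration with $n\neq0$ has density below $f_S$. If $|h_{\rm ex}|<H_{c1}$, all configurations with $n\ne0$ have density above $f_S$.

For $n=0$, (13) shows that the density is at least $f_S$, with equality only if $\mathcal E=0$. In that case $B=0$, so $A=\nabla\chi$ on $\mathbb R^2$, and $\gamma=e^{i\chi}g(H_0)e^{-i\chi}$. Also $\mathcal G=0$, so $\Psi=e^{2i\chi}$ after adding a constant to $\chi$. By (17) and (14), $\psi=\Psi$ and
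$$\alpha(x,y)=e^{i\chi(x)+i\chi(y)}\alpha_*(x-y).\qquad∎$$

### Proof of Proposition 4

Repeat the derivation of (8) with $d=0$. Then $K=K_T^0$, $a=0$ and $G_*=G_T$, and (8) remains valid.

Since $\hat V\ge0$, the top eigenvalue of $M_y(0)$ has an eigenfunction that is even about $y$. Since $T>T_c$ and $K^0_T$ is strictly increasing in $T$, this eigenvalue is $1-\delta$ for some $\delta>0$. By Lemma 5,
$$q_y\ge(\delta-C\beta(y))\|v_y\|^2.\tag{23}$$
So (11) and (12) hold with $\xi_y=v_y$, and (6) gives $F\ge f_N|Q|+(\kappa-C)\|B\|_2^2$.

By (6), the Fermi–Dirac state in the field $A_b$ has $F\le f_N|Q|+(\kappa+C)b^2|Q|$. For $\kappa\ge2C$, a minimizer therefore satisfies $\|B\|_2^2\le3\pi|nb|$. Since $\ell\ge1$,
$$\sup_y\beta(y)^2\le C\|B\|_2^2\le C|nb|.$$
For small $|nb|$, (8) and (23) now give
$$F(\Gamma,A)\ge\tau G_T(H_A)+\kappa\|B\|_2^2+c\|\alpha\|_2^2 .$$
The first two terms are the free energy of the Fermi–Dirac state in the same field $A$. Minimality forces $\alpha=0$. ∎
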